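\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}

\title{Energy Dissipation in Chains of Rotators\\ without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chain of rotators with friction at one end, in which the $k$th
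rotator turns at a large speed $L$. Cuneo, Eckmann and Wayne proved that such a
state survives for times of order $L^{2k-3}$, and that it loses energy at a mean
rate of at least a constant times $L^{6-4k}$. We give a short proof of their
theorem, based on Taylor's formula and polynomial interpolation. It covers all
smooth non-degenerate potentials, and also shows that the power $L^{6-4k}$ is
optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a chain of $n$ rotators with nearest neighbor
coupling and with friction on the first rotator. If the $k$th rotator turns at a
large speed $L$ while the others are slow, the forces it exerts almost cancel
over each turn, and its energy reaches the damped end very slowly. Cuneo, Eckmann
and Wayne \cite{CEW} quantified this. They proved that the state persists for
times of order $L^{2k-3}$, and that the energy nevertheless decreases at a mean
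rate of at least a constant times $L^{6-4k}$. Our purpose is to give an
elementary and self-contained proof of both statements.

The question comes from non-equilibrium statistical mechanics. To show that a
chain coupled to heat baths relaxes to a steady state, one needs a lower bound on
the dissipation at high energy \cite{RBT}. Fast, localized motions are the
main obstacle to such bounds, both for oscillators \cite{HM} and for rotators
\cite{CEP,CE}. The deterministic model of \cite{CEW} isolates this obstacle.

The proof in \cite{CEW} belongs to canonical perturbation theory. The fast
rotator is decoupled by $k-1$ Lie transformations, which are estimated on complex
domains while the range of the new interactions is tracked. The leading
oscillation of the first rotator is then computed and bounded below by comparison
with a decoupled flow. Finally, a mixed term is removed by repeated integration
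by parts. The potentials are assumed to be trigonometric polynomials. We know of
no other proof of the full theorem.

The closest later work is that of Dymov, Lokutsievskiy and Sarychev \cite{DLS}.
With an explicit Lyapunov function, and for $C^3$ potentials, they obtain a
dissipation rate of at least a constant times $H^{3-2n}$ for \emph{every} initial
condition of large energy $H$, over times $H^{2n-7/2}\ll t\ll H^{2n-2}$. For
$H\sim L^2$ and $k=n$ this is the rate of \cite{CEW}. Their result does not give
the stability of the fast rotator, nor the better exponent when $k<n$.

We use no normal form and no Fourier series. Stability follows from the usual
proof of energy conservation, in which one time derivative is replaced by a
finite difference whose step is the period of the fast rotator. The lower bound
follows from a Taylor expansion of the first action over a fraction of that
period. The origins of these ideas are discussed in Sect.~\ref{s:relation}, and
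the complete proof is in Sects.~\ref{s:tools}--\ref{s:diss}.

\section{Model and statement of results}

Let $2\le k\le n$ and $\gamma>0$ be fixed, and let $\T=\R/2\pi\mathbf{Z}$. A
state of the chain is a point $x=(I,\phi)\in\R^n\times\T^n$, and its energy is
\[
 H(x)=\tfrac12|I|^2+V(\phi)~,\qquad
 V(\phi)=\sum_{i=1}^{n-1}U_i(q_i)~,\qquad q_i=\phi_{i+1}-\phi_i~.
\]
Here $|\cdot|$ is the Euclidean norm, and the potentials $U_i:\T\to\R$ are
$C^\infty$. With $e_1,\dots,e_n$ the standard basis of $\R^n$, the equations of
motion are
\begin{equation}\label{e:motion}
 \dot\phi=I~,\qquad \dot I=-\nabla V(\phi)-\gamma I_1e_1~.
\end{equation}
The vector field is globally Lipschitz, so solutions exist for all times. They
satisfy
\begin{equation}\label{e:balance}
 H(x(t))-H(x(0))=-\gamma\int_0^t I_1^2\,\dd s~.
\end{equation}

\begin{assumption}\label{a:nondeg}
For each $i$, the functions $U_i'$ and $U_i''$ have no common zero.
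\end{assumption}

\begin{definition}
Given $L,\rho>0$, let $\BB_{L,\rho}$ be the set of states with
$|I_i-L\delta_{i,k}|<\rho$ for all $i$.
\end{definition}

The following is the main theorem of \cite{CEW}, without the hypothesis that the
$U_i$ have finitely many Fourier modes.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:nondeg} hold, and let $\alpha,\rho>0$. One can find
$L_0,\rho^*,C_1>0$ with the following property. If $L\ge L_0$ and
$T=\alpha L^{2k-3}$, then every solution of \eqref{e:motion} with
$x(0)\in\BB_{L,\rho}$ satisfies
\begin{enumerate}
\item[(i)] $x(t)\in\BB_{L,\rho^*}$ for $0\le t\le T$,
\item[(ii)] $\displaystyle H(x(T))-H(x(0))\le -C_1\frac{T}{L^{4k-6}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives (i) and (ii) for every $T$ between $6\pi/L$ and $\beta L^{4k-6}$,
where $\beta>0$ is independent of $L$. Assumption~\ref{a:nondeg} is used only for
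(ii), and only for $i<k$.
\end{remark}

\begin{remark}
Numerical evidence that the exponent $4k-6$ is optimal was given in \cite{CEW}.
We prove this in Sect.~\ref{s:optimal}, as a by-product of the proof of (i).
\end{remark}

\subsection{The relation to averaging and to Lyapunov's method}\label{s:relation}

Finite differences of a period map are the basis of numerical stroboscopic
averaging \cite{CCMS} and of the discrete averaging of Gelfreich and Vieiro
\cite{GV1,GV2}. These last two papers construct adiabatic invariants of
symplectic maps without normal forms. Our operator $D$ is the interpolation
formula of \cite{GV2}, where the estimate \eqref{e:differences} also appears, for
analytic maps. That adiabatic invariants come from an approximate Noether theorem
is also well known \cite{Kruskal,HL,BS}. So is the confinement of all actions
near a periodic torus by one almost conserved convex function \cite{Lochak}. What
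we add is the explicit Lagrangian formula \eqref{e:E} for that function. It needs
no symplectic structure, and the friction contributes a single term to its
derivative.

For the lower bound, we follow the vanishing of $I_1$ along the chain, as one
does when applying LaSalle's principle. Arguments of this kind appear in
\cite{RBT}, and Lemma~\ref{l:observe} is a variant of the condition on Lie
derivatives in \cite{DLS}. We pass from it to a rate by comparing a function
with its derivatives, in the manner of the Landau--Kolmogorov inequalities.

\section{Idea of the proof}

Throughout the paper we set
\[
 m=2k-3\ge1~,\qquad \tau=2\pi/L~.
\]

The large action $I_k$ acts on $I_1$ through the string of variables
$I_1,q_1,I_2,\dots,q_{k-1},I_k$, and each time derivative advances one step along
this string. Hence the first $m$ derivatives of $I_1$ are bounded independently
of $L$, and the next one is at most of order $L$. Both parts of the theorem rest
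on this observation.

For (i), we let the $k$th angle be measured from a direction turning at speed
$L$. The Lagrangian then depends explicitly on time, with period $\tau$, and this
dependence spoils the usual proof of energy conservation. A finite difference
with step $\tau$ does not see it. If the difference is of high order, it also
obeys the chain rule up to a small error, and the usual proof goes through. The
friction can raise the resulting energy only through the error made by the finite
difference on $\phi_1$. That error is of order $\tau^m$, and it enters squared.

For (ii), non-degeneracy prevents $I_1$ and its first $m$ derivatives from being
all small at a moment when the force $U_{k-1}'(q_{k-1})$ is not. Such a moment
occurs in every turn. By Taylor's formula, $I_1$ is then at least of order
$\tau^m$ during a fixed fraction of the turn, which gives the rate
$\tau^{2m}\sim L^{6-4k}$.

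\section{Notation and tools}\label{s:tools}

We always assume $L\ge2\pi$, so that $\tau\le1$, and we set $N=2m$.

\subsection{The rotating frame}

Lift $\phi(t)$ to $\R^n$, and put
\[
 u=\phi-Lt\,e_k~,\qquad v=\dot u=I-Le_k~,\qquad y=(u,v)~.
\]
Since $k\ge2$, we have $v_1=I_1$. The equations \eqref{e:motion} become
$\dot y=X(Lt,y)$, where
\[
 X(\theta,y)=\bigl(v,\,-\nabla V(u+\theta e_k)-\gamma v_1e_1\bigr)~.
\]
The Lagrangian in this frame, and its value along a solution, are
\[
 \Lambda(\theta,y)=\tfrac12|v|^2-V(u+\theta e_k)~,\qquad
 \ell(t)=\Lambda(Lt,y(t))~.
\]
The functions $X$ and $\Lambda$ are smooth, independent of $L$, and
$2\pi$-periodic in $\theta$ and in each $u_i$. In particular, each of their
derivatives is bounded wherever $v$ is bounded.

\begin{definition}
A quantity attached to a solution and a time $t$ is $\OO(\tau^r)$ if for every
$R>0$ it is bounded by $C\tau^r$ whenever $|v(t)|\le R$. The constant $C$ may
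depend on $R$, but not on $L$, on $t$, or on the solution.
\end{definition}

From $v\cdot\dot v\le|v|\,\|\nabla V\|_\infty$ we get
$|v(s)|\le|v(t)|+(s-t)\|\nabla V\|_\infty$ for $s\ge t$. As $R$ is arbitrary in
the definition, an $\OO$-estimate therefore remains valid when the quantity is
evaluated anywhere in $[t,t+N\tau]$. We use this without further mention.

\subsection{The derivatives of the first action}

Let $z=(z_0,\dots,z_m)=(I_1,q_1,\dots,I_{k-1},q_{k-1})$. With the convention
$U_0=0$, these variables obey
\begin{equation}\label{e:string}
 \dot I_i=U_i'(q_i)-U_{i-1}'(q_{i-1})-\delta_{i,1}\gamma I_1~,\qquad
 \dot q_i=I_{i+1}-I_i~.
\end{equation}

\begin{lemma}\label{l:string}
There are smooth functions $P_0,\dots,P_m$, independent of $L$, such that
$I_1^{(j)}=P_j(z)$ along every solution. Moreover,
\[
 I_1^{(m)}=\OO(1)~,\qquad I_1^{(m+1)}=\OO(\tau^{-1})~.
\]
\end{lemma}

\begin{proof}
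By \eqref{e:string}, $\dot z_j$ is a smooth function of $z_0,\dots,z_{j+1}$ when
$j<m$. By induction, $I_1^{(j)}$ is a smooth function of $z_0,\dots,z_j$ when
$j\le m$. If $|v|\le R$, then $z$ lies in a compact set independent of $L$, so
$I_1^{(m)}=\OO(1)$. Finally, $I_1^{(m+1)}=\nabla P_m(z)\cdot\dot z$, and
$\dot z=\OO(\tau^{-1})$.
\end{proof}

\subsection{Finite differences}

By Lagrange interpolation, there are numbers $w_0,\dots,w_N$ such that
$p'(0)=\sum_j w_j\,p(j)$ for every polynomial $p$ of degree at most $N$. In
particular, $\sum_j w_j=0$ and $\sum_j jw_j=1$. For a smooth function $f$ of
time, define
\[
 Df(t)=\frac1\tau\sum_{j=0}^N w_j\,f(t+j\tau)~,\qquad
 Af(t)=\frac1\tau\sum_{j=0}^N w_j\int_t^{t+j\tau}f(s)\,\dd s~.
\]

\begin{lemma}\label{l:DA}
With suprema taken over $[t,t+N\tau]$, and $C$ depending only on $N$:
\begin{enumerate}
\item[(a)] $\frac{\dd}{\dd t}Af=A\dot f=Df$.
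\item[(b)] $|Af(t)|\le C\sup|f|$. If $f$ is $\tau$-periodic, then $Af$ is its
mean value.
\item[(c)] $|Df(t)-\dot f(t)|\le C\tau^r\sup|f^{(r+1)}|$ for $1\le r\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sum w_j=0$, and (b) from the definition and
$\sum jw_j=1$. For (c), subtract from $f$ its Taylor polynomial of degree $r$ at
$t$, which $D$ differentiates exactly.
\end{proof}

\section{Dynamics in the rotating frame}

\subsection{An approximate chain rule}

The solution $y$ oscillates rapidly, but its values at times which differ by
multiples of $\tau$ lie on a slowly varying curve.

\begin{lemma}\label{l:interp}
Fix $t$ and $0\le r\le N$. Let $Y$ be the polynomial of degree at most $r$ with
$Y(j\tau)=y(t+j\tau)$ for $j=0,\dots,r$. Let $G$ stand for $X$ or $\Lambda$, and
put $g(s)=G(Lt,Y(s))$. Then $g$ and each of its derivatives are $\OO(1)$,
uniformly on $[0,r\tau]$.
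\end{lemma}

Since $L\tau=2\pi$, the values $g(j\tau)$ are exactly $\dot y(t+j\tau)$ if $G=X$,
and $\ell(t+j\tau)$ if $G=\Lambda$.

\begin{proof}
Write $\Delta f(t)=f(t+\tau)-f(t)$. Newton's interpolation formula reads
\[
 Y(s)=y(t)+\sum_{i=1}^r\frac{\Delta^iy(t)}{i!\,\tau^i}\;
 s(s-\tau)\cdots\bigl(s-(i-1)\tau\bigr)~.
\]
By the chain rule, the lemma for a given $r$ thus follows from
\begin{equation}\label{e:differences}
 \Delta^iy(t)=\OO(\tau^i)~,\qquad 1\le i\le r~.
\end{equation}
We prove \eqref{e:differences} by induction on $r$, the case $r=0$ being empty.
If it holds for some $r<N$, then so does the lemma, and the choice $G=X$ gives
\[
 |\Delta^r\dot y(t)|=|\Delta^rg(0)|\le\tau^r\sup_{[0,r\tau]}|g^{(r)}|
 =\OO(\tau^r)~.
\]
Therefore
$\Delta^{r+1}y(t)=\int_t^{t+\tau}\Delta^r\dot y(s)\,\dd s=\OO(\tau^{r+1})$.
\end{proof}

\begin{corollary}\label{c:chain}
Along every solution,
$D\ell=v\cdot Dv-\nabla V(\phi)\cdot Du+\OO(\tau^N)$.
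\end{corollary}

\begin{proof}
Take $r=N$ and $G=\Lambda$ in Lemma~\ref{l:interp}. By Lemma~\ref{l:DA}(c),
\[
 D\ell(t)=Dg(0)=g'(0)+\OO(\tau^N)
 =\nabla_y\Lambda(Lt,y(t))\cdot Y'(0)+\OO(\tau^N)~.
\]
Since $Y$ has degree at most $N$, we have $Y'(0)=DY(0)=Dy(t)$.
\end{proof}

\subsection{Long-time stability}

Define
\[
 K(x)=\tfrac12|I-Le_k|^2+\overline V(\phi)~,\qquad
 \overline V(\phi)=\frac1{2\pi}\int_0^{2\pi}V(\phi+\theta e_k)\,\dd\theta~.
\]
Up to a constant, $K$ is the energy in the rotating frame of the chain in which
the bonds of the $k$th rotator have been cut.

\begin{proposition}\label{p:K}
For every $R>0$ there is a constant $C_R>0$, independent of $L$, such that any
solution with $|v|\le R$ on $[0,t]$ satisfies
\begin{equation}\label{e:K}
 K(x(t))+\frac\gamma2\int_0^tI_1^2\,\dd s\le
 K(x(0))+C_R\Bigl(\frac1L+\frac t{L^{2m}}\Bigr)~.
\end{equation}
\end{proposition}

\begin{proof}
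Consider
\begin{equation}\label{e:E}
 E=v\cdot Av-A\ell~.
\end{equation}
For $s\in[t,t+N\tau]$ we have $y(s)=y(t)+\OO(\tau)$, and hence
$\ell(s)=\Lambda(Ls,y(t))+\OO(\tau)$. The function $s\mapsto\Lambda(Ls,y(t))$ is
$\tau$-periodic, with mean $\frac12|v(t)|^2-\overline V(\phi(t))$.
Lemma~\ref{l:DA}(b) gives $Av=v+\OO(\tau)$ and
$A\ell=\frac12|v|^2-\overline V(\phi)+\OO(\tau)$, so that
\begin{equation}\label{e:EK}
 E=K+\OO(\tau)~.
\end{equation}

Next, we use in turn Lemma~\ref{l:DA}(a), Corollary~\ref{c:chain} and the
equations of motion:
\begin{align*}
 \dot E&=\dot v\cdot Du+v\cdot Dv-D\ell\\
 &=\bigl(\dot v+\nabla V(\phi)\bigr)\cdot Du+\OO(\tau^N)\\
 &=-\gamma I_1\,Du_1+\OO(\tau^N)~.
\end{align*}
Now $\dot u_1=I_1$, and $u_1^{(m+1)}=I_1^{(m)}=\OO(1)$ by Lemma~\ref{l:string}.
Thus $Du_1-I_1=\OO(\tau^m)$ by Lemma~\ref{l:DA}(c). Since
$-ab\le-\frac12a^2+\frac12(b-a)^2$ for real $a,b$, and $N=2m$, we obtain
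\[
 \dot E\le-\frac\gamma2I_1^2+\OO(\tau^{2m})~.
\]
Integrating, and using \eqref{e:EK} at both ends, proves \eqref{e:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Define $\rho^*>0$ by $(\rho^*)^2=n\rho^2+4\|\overline V\|_\infty+4$. Let
$R=\rho^*$, $\beta=1/(2C_R)$ and $L\ge2C_R$. Initially, $|v|^2<n\rho^2$. If $|v|$
reached the value $\rho^*$ for the first time at some $t\le\beta L^{2m}$, then
\eqref{e:K} would give
\[
 \tfrac12(\rho^*)^2\le\tfrac12n\rho^2+2\|\overline V\|_\infty+1~,
\]
contrary to the definition of $\rho^*$. Hence
\begin{equation}\label{e:confined}
 |v(t)|<\rho^*~,\qquad 0\le t\le\beta L^{2m}~.
\end{equation}
This implies (i), because $T=\alpha L^m\le\beta L^{2m}$ for large $L$.
\end{proof}

\section{Bounding the dissipation from below}\label{s:diss}

We now show that a definite amount of energy is lost in any three consecutive
periods.

\begin{proposition}\label{p:turn}
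For every $R>0$ there is a constant $c>0$, independent of $L$, such that if
$L\ge4R$ and $|v|\le R$ on $[t,t+3\tau]$, then
\[
 \int_t^{t+3\tau}I_1^2\,\dd s\ge c\,\tau^{2m+1}~.
\]
\end{proposition}

The proof relies on the following consequence of Assumption~\ref{a:nondeg}.

\begin{lemma}\label{l:observe}
If $P_0(z)=\dots=P_m(z)=0$, then $U_{k-1}'(q_{k-1})=0$.
\end{lemma}

\begin{proof}
Take any solution with these coordinates $z$ at time $0$. We say that a smooth
function $f$ vanishes to order $r$ if $f(0)=\dots=f^{(r-1)}(0)=0$. By hypothesis,
$I_1$ vanishes to order $m+1=2(k-1)$.

Suppose that $I_1,\dots,I_i$ vanish to order $2(k-i)$, for some $i\le k-1$. By
\eqref{e:string},
\[
 U_i'(q_i)=\gamma I_1+\dot I_1+\dots+\dot I_i~,
\]
so $U_i'(q_i)$ vanishes to order $2(k-i)-1\ge1$. If $i=k-1$, this is the claim.
If $i<k-1$, we use that $U_i'(q_i(0))=0$ implies $U_i''(q_i(0))\ne0$. Thus $U_i'$
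has a smooth local inverse, and $q_i-q_i(0)$ also vanishes to order $2(k-i)-1$.
Then $I_{i+1}=I_i+\dot q_i$ vanishes to order $2(k-i-1)$, and we can continue
with $i+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:turn}]
By Assumption~\ref{a:nondeg}, there is an angle $q^*$ with $U_{k-1}'(q^*)\ne0$.
By Lemma~\ref{l:observe} and compactness, there is a $\kappa>0$, independent of
$L$, such that
\[
 \max_{0\le j\le m}|P_j(z)|\ge\kappa\qquad\text{whenever }
 q_{k-1}=q^*\text{ and }|I_1|,\dots,|I_{k-1}|\le R~.
\]
On $[t,t+3\tau]$ we have $\dot q_{k-1}=I_k-I_{k-1}\ge L-2R\ge L/2$. Hence
$q_{k-1}(t_0)=q^*$ for some $t_0\in[t,t+2\tau]$.

Let $h=\eta\tau$, with $\eta\in(0,1]$ to be chosen, and let
\[
 p(s)=\sum_{j=0}^m\frac{P_j(z(t_0))\,h^j}{j!}\,s^j~.
\]
By Taylor's formula and Lemma~\ref{l:string},
\[
 |I_1(t_0+hs)-p(s)|\le C\tau^{-1}h^{m+1}=C\eta\,h^m~,\qquad 0\le s\le1~,
\]
where $C$ is independent of $L$ and $\eta$. Since $h\le1$, one of the
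coefficients of $p$ has modulus at least $\kappa h^m/m!$. All norms on
polynomials of degree at most $m$ are equivalent, so the norm of $p$ in
$\mathrm{L}^2(0,1)$ is at least $ah^m$, with $a>0$ depending only on $\kappa$ and
$m$. We fix $\eta$ so that $C\eta\le a/2$. The triangle inequality then gives
\[
 \int_{t_0}^{t_0+h}I_1^2\,\dd s=h\int_0^1I_1^2(t_0+hs)\,\dd s
 \ge\frac{a^2}4\,(\eta\tau)^{2m+1}~.
\]
As $[t_0,t_0+h]\subset[t,t+3\tau]$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
For large $L$ we have $3\tau\le T\le\beta L^{2m}$. Then $[0,T]$ contains at least
$T/(6\tau)$ non-overlapping intervals of length $3\tau$. By \eqref{e:confined},
Proposition~\ref{p:turn} applies to each of them, with $R=\rho^*$. By
\eqref{e:balance},
\[
 H(x(T))-H(x(0))\le-\frac{\gamma c}6\,T\tau^{2m}=-C_1\frac T{L^{4k-6}}~,
\]
with $C_1=\gamma c\,(2\pi)^{2m}/6$. This completes the proof of the theorem.
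\end{proof}

\section{Optimality of the decay rate}\label{s:optimal}

The integral in \eqref{e:K}, which we have not used so far, bounds the
dissipation from above.

\begin{corollary}
Let $\alpha,\rho>0$ and $T=\alpha L^{2k-3}$. There is a constant $C_2$ such that,
for every large $L$, some solution starting in $\BB_{L,\rho}$ satisfies
\[
 H(x(T))-H(x(0))\ge-C_2\frac T{L^{4k-6}}~.
\]
\end{corollary}

\begin{proof}
Start with $I=Le_k$ and with $\phi$ at a minimum of $\overline V$. Let $R=\rho$,
$b=\rho^2/(8C_R)$ and $L\ge1/b$. As long as $t\le bL^{2m}$ and $|v|\le\rho$ on
$[0,t]$, inequality \eqref{e:K} gives
\[
 |v(t)|^2+\gamma\int_0^tI_1^2\,\dd s\le\rho^2/2~.
\]
By continuity, this holds on all of $[0,bL^{2m}]$. During that time the solution
stays in $\BB_{L,\rho}$ and loses at most $\rho^2/2$ of its energy. For large
$L$, the interval contains at least $bL^{2m}/(2T)$ non-overlapping intervals of
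length $T$. On one of them the loss is at most $\rho^2T/(bL^{2m})$. We take the
state at the beginning of that interval as initial condition, and
$C_2=\rho^2/b$.
\end{proof}

\end{document}
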